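\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,microtype,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\fiPCSP}{fiPCSP}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
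\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\OneNAE}{(\textup{1-in-3-SAT},\textup{NAE-SAT})}

\title{Short Proofs of Algorithms and Hardness Results for\\ Robust Promise CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the three main results of Brakensiek, Ciardo, Guruswami, Potechin, and \v{Z}ivn\'y (SODA 2026) on robust satisfiability of promise CSPs, and give each a short proof with the same or better parameters.
\begin{itemize}
\item For 1-in-3-SAT vs NAE-SAT with negations, we construct an instance of SDP value $1-\eps$ in which every assignment violates an $\Omega(1/\log(1/\eps))$ fraction of the constraints. It lives on the sphere in $\R^3$. Its soundness follows from a union bound and Archimedes' theorem, with no hypercontractivity.
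\item For Majority polymorphisms, we obtain the loss $O(\sqrt\eps)$ from one shift of a Gaussian measure. The same lemma handles Plurality and separable templates, where it removes a factor of $\log(1/\eps)$.
\item We show that equality constraints preserve robustness by running a random walk along them. This black-box reduction uses neither semidefinite programming nor the Unique Games conjecture. It turns a loss $f(\eps)$ into $O(f(\eps^{1/3}))$, where the earlier bound was $O(f(\eps^{1/6}))$.
\end{itemize}
\end{abstract}

\section{Introduction}

An algorithm for a constraint satisfaction problem (CSP) is \emph{robust} if, whenever all but an $\eps$ fraction of the constraints can be satisfied, it satisfies all but an $f(\eps)$ fraction, where the \emph{loss} $f(\eps)$ tends to zero with $\eps$. Zwick~\cite{Zwick} introduced the notion and gave robust algorithms for 2-SAT and Horn-SAT. For 2-SAT, Charikar, Makarychev, and Makarychev~\cite{CMM} reduced the loss to $O(\sqrt\eps)$. For Horn-SAT, Guruswami and Zhou~\cite{GZ} showed that a loss of $\Omega(1/\log(1/\eps))$ is unavoidable under the Unique Games conjecture (UGC)~\cite{Khot}. Barto and Kozik~\cite{BK} proved that every CSP of bounded width has a robust algorithm.

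In a \emph{promise} CSP (PCSP), each constraint has a strong and a weak form. The promise concerns the strong forms, and the output is judged by the weak ones. Brakensiek, Guruswami, and Sandeep (BGS)~\cite{BGS} gave robust algorithms for Boolean PCSPs with Majority (MAJ) or Alternating Threshold (AT) polymorphisms. The losses were $\widetilde O(\eps^{1/3})$ and $O(\log\log(1/\eps)/\log(1/\eps))$, respectively.

Brakensiek, Ciardo, Guruswami, Potechin, and \v{Z}ivn\'y (BCGPZ)~\cite{BCGPZ} then proved three largely independent results. The loss for AT is nearly optimal under UGC. The loss for MAJ can be lowered to $O(\sqrt\eps)$, and a slightly weaker bound holds on larger domains. Finally, under UGC, robustness survives the addition of equality constraints. The last result lifts a restriction on the gadget reductions used in~\cite{DK,BK,BGS}.

Two later papers are related. Benedetto Proen\c{c}a, Encz, and Mastrolilli~\cite{BEM} analyze the rounding of~\cite{CMM} for Majority-closed linear constraints of unbounded arity. They decompose each constraint into unary and binary ones, which is not possible for general promise templates. Guruswami and Li~\cite{GL} use reverse hypercontractivity on high-dimensional spheres to rule out robust algorithms for other Boolean PCSPs. We know of no earlier proofs of the three results other than those in~\cite{BCGPZ}.

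\subsection{Our Results}

We reprove all three results in full. No lemma of~\cite{BCGPZ} is assumed. The one substantial theorem we cite is Raghavendra's~\cite{Rag}, which serves only to turn our integrality gap into a hardness statement, as it does in~\cite{BCGPZ}.

\paragraph{Hardness for Alternating Threshold.}
The template $\OneNAE$ has AT polymorphisms. We write $\fiPCSP$ when negated variables and constants are allowed.

\begin{theorem}[AT hardness, informal]\label{thm:i-AT}
Under UGC,\footnote{A proof of UGC has been announced in~\cite{UGT}. We do not rely on it.} every robust algorithm for $\fiPCSP\OneNAE$ has loss $\Omega(1/\log(1/\eps))$.
\end{theorem}

This is Theorem~1.1 of~\cite{BCGPZ}. The implied constant improves from $10^{-61}$ to $1/128$.

\paragraph{Majority and Beyond.}

\begin{theorem}[MAJ and Plurality, informal]\label{thm:i-MAJ}
A PCSP is robust with loss $O(\sqrt\eps)$ if it has Majority or Plurality polymorphisms of infinitely many arities, or more generally if it is separable for a conservative rounding function.
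\end{theorem}

This contains Theorems~1.2, 1.3, and~5.3 of~\cite{BCGPZ}. In the last two, the loss was $O(\sqrt\eps\log(1/\eps))$.

\paragraph{Equality and Gadget Reductions.}

\begin{theorem}[Equality, informal]\label{thm:i-EQ}
If $\PCSP(\Gamma)$ is robust with loss $f$, then $\PCSP(\Gamma\cup\{\EQ\})$ is robust with loss $O(f(\eps^{1/3}))$. So is every PCSP with a gadget reduction to $\PCSP(\Gamma)$.
\end{theorem}

Theorems~1.5 and~1.6 of~\cite{BCGPZ} assume UGC and give $O(f(\eps^{1/6}))$. Our formal statement, Corollary~\ref{cor:gadget}, includes that bound even when $f$ is not monotone.

\subsection{Technical Overview}

\paragraph{Hardness for Alternating Threshold.}
We keep the layout of the BCGPZ instance, which follows~\cite{GZ}. There are about $\log(1/\eps)$ levels, and the SDP makes a variable at level $j$ true with probability $2^{-j}$. Each constraint forces a true variable to have a true child among two children at the next level. A union bound says only that the density of true variables at most halves at each level. The task is to show that it stays above a constant.

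BCGPZ do this with Hermite expansions and hypercontractivity in dimension about $\eps^{-3}$, and must then discard and repair atypical Gaussian vectors. We work in $\R^3$ and couple \emph{two} constraints with the same parent. The coupling makes a child of the first and a child of the second independent up to a factor of $2$. A union bound now gives a quadratic recurrence, which is enough. We make the instance finite by cutting the sphere into cells~\cite{FS} and mixing in the uniform distribution~\cite{RS,BCGPZ}.

\paragraph{Majority and Beyond.}
We use the algorithm of~\cite{CMM}, together with the separating hyperplane and moment inequality of~\cite{BGS,BCGPZ}. These reduce the problem to bounding $\Pr[U\le Y\le0]$ for two correlated Gaussians. One needs a tail bound for $U$ and anti-concentration for $Y$ at the same time. BCGPZ achieve this through three cases, with subcases and dyadic sums. We use
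\[
\one[U\le Y\le 0]\le e^{-\lambda U}\cdot e^{\lambda Y}\one[Y\le0].
\]
Weighting by $e^{-\lambda U}$ translates the Gaussian measure, and translation does not affect the anti-concentration of $Y$. This is the exponential tilting familiar from sharp large deviation estimates~\cite{BR}.

\paragraph{Equality.}
BCGPZ use UGC to replace the given algorithm by the SDP rounding scheme of Brown-Cohen and Raghavendra~\cite{BCR}. They extend that scheme to infeasible vectors and smooth it by minimizing a norm in a function space. We smooth the \emph{instance} instead. Every occurrence of a variable takes $t$ steps of a lazy random walk along the equalities, and the equalities are then deleted. This multiplies the optimal cost by at most $t$. We run the given algorithm and average its answer over the same walk. The averages at the two ends of a typical equality differ by $O(t^{-1/2})$, so correlated rounding finishes the proof.

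Both random walk estimates are standard; compare~\cite{Ledoux,ST}, and see~\cite{Dinur} for a different use of walks on constraint graphs. The last step is in the spirit of~\cite{KT}. From~\cite{BCGPZ} we take the observation that it costs only a constant factor if it never outputs a label of small probability.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation and proves a few elementary facts. Section~\ref{sec:AT} proves Theorem~\ref{thm:i-AT}, Sections~\ref{sec:MAJ} and~\ref{sec:sep} prove Theorem~\ref{thm:i-MAJ}, and Section~\ref{sec:EQ} proves Theorem~\ref{thm:i-EQ}. Section~\ref{sec:concl} lists remaining questions.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Promise CSPs}

A \emph{template} $\Gamma$ over finite domains $(A,B)$ is a finite set of pairs $(P,Q)$ of nonempty relations $P\subseteq A^r$ and $Q\subseteq B^r$, such that a single map $A\to B$ sends each $P$ into the corresponding $Q$. Throughout, $k\ge2$ is an upper bound on the arities $r$, and implied constants may depend on the templates. The pair of equality relations on $A$ and $B$ is denoted $\EQ$.

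An \emph{instance} has a variable set $V$ and a list of constraints. A constraint $C$ consists of a tuple in $V^r$, a pair $(P,Q)\in\Gamma$, and a rational weight $w_C\ge0$. The weights sum to $1$. The \emph{strong cost} of a map $V\to A$ is the weight of the constraints whose tuple is not mapped into $P$. The \emph{weak cost} of a map $V\to B$ is defined in the same way using $Q$.

We call $\PCSP(\Gamma)$ \emph{$(\alpha,\beta)$-robust} if a polynomial-time algorithm finds an assignment of weak cost at most $\beta$ whenever one of strong cost at most $\alpha$ exists. For randomized algorithms we use the expected weak cost. We call it \emph{$f$-robust} if one algorithm, given $\eps\in(0,1)$, is $(\eps,f(\eps))$-robust and runs in time polynomial in $1/\eps$ and the instance size.

Instances of total weight less than $1$ are also allowed, since the missing weight can be placed on a satisfiable constraint with fresh variables. Weights themselves are only a convenience. Given $m$ constraints, replace each $C$ by $\lfloor Nw_C\rfloor$ unweighted copies and pad to $N$ constraints. This does not increase the optimal strong cost, and it lowers any weak cost by at most $m/N$. Taking $N\ge m/\beta$, an $(\alpha,\beta)$-robust algorithm for unweighted instances gives an $(\alpha,2\beta)$-robust algorithm for weighted ones.

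\subsection{Basic SDP}

An SDP solution consists of a unit vector $\bv_0$, vectors $\bv_{x,a}$ for $x\in V$ and $a\in A$, and a \emph{local distribution} $\mu$ on $A^r$ for each constraint $(x_1,\dots,x_r)$. They must satisfy
\[
\ang{\bv_{x_i,a}}{\bv_0}=\Pr_{\ba\sim\mu}[a_i=a],\qquad
\ang{\bv_{x_i,a}}{\bv_{x_j,a'}}=\Pr_{\ba\sim\mu}[a_i=a,\ a_j=a'].
\]
In particular, the vectors $\bv_{x_i,a}$, $a\in A$, are orthogonal and sum to $\bv_0$. The \emph{value} of the constraint is $\mu(P)$, and the value of the solution is the weighted average of these. If some assignment has strong cost at most $\eps$, a solution of value at least $1-2\eps$ can be computed efficiently (see~\cite[Appendix~A]{BGS}).

When $A=\{-1,1\}$, we use the unit vectors $\bv_x=\bv_{x,1}-\bv_{x,-1}$. The conditions are then equivalent to $\ang{\bv_{x_i}}{\bv_0}=\E_\mu[a_i]$ and $\ang{\bv_{x_i}}{\bv_{x_j}}=\E_\mu[a_ia_j]$. If a constraint contains negations or constants, its local distribution is over its underlying variables.

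\begin{theorem}[Raghavendra~\cite{Rag}; see~\cite{BGS} for the promise setting]\label{thm:rag}
Assume UGC. Suppose an instance of $\fiPCSP(\Gamma)$ has SDP value at least $1-\alpha$, and all its assignments have weak cost at least $\beta$. Then, for every $\delta>0$, it is NP-hard to distinguish instances with an assignment of strong cost at most $\alpha+\delta$ from instances in which all assignments have weak cost at least $\beta-\delta$.
\end{theorem}

The following moment inequality is from~\cite{BCGPZ}.

\begin{proposition}\label{prop:moment}
Consider a constraint $(x_1,\dots,x_r)$ of value $1-\gamma$ and a matrix $W\in\R^{r\times A}$. Suppose $\ell(\ba)=\sum_iW_{i,a_i}$ satisfies $|\ell|\le1$ on $A^r$ and $\ell\ge0$ on $P$. Then $\bu=\sum_{i,a}W_{i,a}\bv_{x_i,a}$ satisfies $\|\bu\|^2\le\ang{\bu}{\bv_0}+2\gamma$.
\end{proposition}
\begin{proof}
The SDP conditions give $\|\bu\|^2-\ang{\bu}{\bv_0}=\E_\mu[\ell^2-\ell]$. The integrand is at most $0$ on $P$ and at most $2$ elsewhere.
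\end{proof}

\subsection{Polymorphisms}

Let $I$ be a finite set. A map $F:A^I\to B$ is a \emph{polymorphism} of $\Gamma$ if, for every $(P,Q)\in\Gamma$,
\begin{equation}\label{eq:pol}
(F(\tau_1),\dots,F(\tau_r))\in Q\quad\text{whenever}\quad(\tau_1(i),\dots,\tau_r(i))\in P\text{ for all }i\in I.
\end{equation}
For $\pi:I\to J$, the \emph{minor} $F^\pi:A^J\to B$ given by $F^\pi(\sigma)=F(\sigma\circ\pi)$ is again a polymorphism. Write $\Pol(\Gamma)$ for the set of polymorphisms. A \emph{minion homomorphism} $\xi:\Pol(\Gamma)\to\Pol(\Gamma')$ is a map that preserves index sets and satisfies $\xi(F^\pi)=\xi(F)^\pi$.

A \emph{Plurality} is a map $A^L\to A$ that always returns a most frequent argument. Majority is the case of $A=\{-1,1\}$ and odd $L$. The next statement is the hyperplane separation of~\cite{BGS,BCGPZ} in minimax form.

\begin{proposition}\label{prop:minimax}
Suppose $A=B$ and $\Gamma$ has Plurality polymorphisms of infinitely many arities. For each $(P,Q)\in\Gamma$ and $\bb\in A^r\setminus Q$, there is a probability distribution $\omega$ on the pairs $(i,a)$ with $a\ne b_i$ such that
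\[
\sum_{(i,a)}\omega_{i,a}\bigl(\one[p_i=a]-\one[p_i=b_i]\bigr)\ge0\qquad\text{for all }\bp\in P.
\]
\end{proposition}
\begin{proof}
Otherwise, the minimax theorem gives a distribution on $P$ with $\Pr[p_i=a]<\Pr[p_i=b_i]$ for all these pairs. For every large $L$, the same strict inequalities hold for the empirical distribution of some $L$ tuples of $P$. A Plurality of arity $L$ maps these tuples to $\bb\notin Q$, a contradiction.
\end{proof}

\subsection{Analytical Facts}

If $\bz\sim\cN(\mathbf m,I)$, completing the square in the density shows that, for every vector $\bc$ and measurable $F\ge0$,
\begin{equation}\label{eq:shift}
\E\bigl[e^{\ang{\bc}{\bz}}F(\bz)\bigr]=e^{\ang{\bc}{\mathbf m}+\|\bc\|^2/2}\,\E[F(\bz+\bc)].
\end{equation}

Let $\Sph$ be the unit sphere in $\R^3$, with its uniform probability measure. By Archimedes' theorem, the inner product of two independent uniform points of $\Sph$ is uniform on $[-1,1]$.

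\begin{proposition}\label{prop:arch}
Let $(\by,\by')$ be a random pair of points of $\Sph$ whose law is invariant under $O(3)$. Suppose $\ang{\by}{\by'}$ has a density bounded by $1$. Then $\Pr[\by,\by'\in S]\le2a^2$ for every Borel set $S$ of measure $a$.
\end{proposition}
\begin{proof}
Let $\psi(\tau)$ be the probability that a uniformly random orthogonal map sends a fixed pair with inner product $\tau$ into $S\times S$. This does not depend on the choice of the pair. By invariance, $\Pr[\by,\by'\in S]=\E[\psi(\ang{\by}{\by'})]\le\int_{-1}^1\psi$. For an independent pair, the same identity gives $a^2=\frac12\int_{-1}^1\psi$.
\end{proof}

\section{A Three-Dimensional Integrality Gap for AT}\label{sec:AT}

In this section $+1$ means true, and a constraint is a triple of literals. It holds strongly if exactly one literal is true, and weakly if the literals are not all equal.

\begin{theorem}\label{thm:gap}
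Let $0<\eps<1$ and $L=\lceil\log_2(2/\eps)\rceil$. There is an instance of $\fiPCSP\OneNAE$ with the following properties.
\begin{enumerate}
\item Some SDP solution gives every constraint value at least $1-\eps$.
\item Every assignment has weak cost greater than $\frac1{64(L+1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Assume UGC and let $0<\eps\le1/16$. Given an instance of $\fiPCSP\OneNAE$ that has an assignment of strong cost at most $\eps$, it is NP-hard to find an assignment of weak cost at most $1/(128\log_2(1/\eps))$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gap} with $\eps/2$, so that $L+1<\log_2(1/\eps)+4\le2\log_2(1/\eps)$. Then apply Theorem~\ref{thm:rag} with a sufficiently small $\delta$.
\end{proof}

\subsection{The Instance}

Partition $\Sph$ into finitely many Borel cells of diameter at most $\eta=\eps/24$. Create one variable for each level $j\in[L]$ and each cell. Write $x_j(\bw)$ for the level-$j$ variable of the cell containing $\bw$. The two outer levels are constants: $x_0(\bw)=+1$ and $x_{L+1}(\bw)=-1$. Let $p_j=2^{-j}$, and for $j\ge1$ let
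\[
c_j=\sqrt{\frac{1-2p_j}{2-2p_j}},\qquad s_j=\sqrt{\frac1{2-2p_j}}.
\]
Note that $c_j^2+s_j^2=1$ and $s_j^2\ge1/2$. To sample a constraint, choose a uniform $j\in[L+1]$ and a uniform orthonormal pair $(\bw,\bu)$ in $\R^3$, and output
\begin{equation}\label{eq:constraint}
C_j(\bw,\bu)=\bigl(x_j(c_j\bw+s_j\bu),\ x_j(c_j\bw-s_j\bu),\ -x_{j-1}(\bw)\bigr).
\end{equation}
Only finitely many constraints can occur, and each is weighted by its probability. Both properties in Theorem~\ref{thm:gap} survive a small perturbation of the weights, so these can be made rational at the end.

\subsection{Completeness Analysis}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:gap}]
For $0\le j\le L$, associate with $x_j(\bw)$ the ideal unit vector
\[
\bh_j(\bw)=\Bigl(2p_j-1,\ 2\sqrt{p_j(1-p_j)}\,\bw\Bigr)\in\R^4.
\]
The vector $\bh_0=(1,\mathbf 0)$ plays the role of $\bv_0$, and negating a literal negates its vector.

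For $j\in[L]$ we have $2c_j\sqrt{p_j(1-p_j)}=\sqrt{p_{j-1}(1-p_{j-1})}$. Hence the ideal vectors $\bt_1,\bt_2,\bt_3$ of the literals $\ell_1,\ell_2,\ell_3$ in~\eqref{eq:constraint} sum to $-\bh_0$. Let $\mu$ make $\ell_i$ the only true literal with probability $(1+\ang{\bt_i}{\bh_0})/2$. These probabilities sum to $1$, and $\E_\mu[\ell_i]=\ang{\bt_i}{\bh_0}$. (For $j=1$, this keeps the constant literal $\ell_3$ false.) We have $\ell_1\ell_2=\ell_3$ on the support of $\mu$, and $\|\bt_1+\bt_2\|=\|\bt_3+\bh_0\|$. Therefore
\[
\E_\mu[\ell_1\ell_2]=\ang{\bt_3}{\bh_0}=\ang{\bt_1}{\bt_2},
\]
and likewise for the other pairs. For $j=L+1$, the constraint says that $x_L(\bw)$ is false, and we let $\mu$ make it true with probability $p_L\le\eps/2$. In all cases, $\mu$ matches the ideal vectors and has value at least $1-\eps/2$.

It remains to give each variable a single vector. For a variable $x$ of level $j$, fix a point $\bw_x$ in its cell. With $\theta=12\eta=\eps/2$, set
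\[
\bv_x=\sqrt{1-\theta}\,\bh_j(\bw_x)+\sqrt\theta\,\be_x,\qquad
\bv_0=\sqrt{1-\theta}\,\bh_0+\sqrt\theta\,\be_0,
\]
where $\be_0$ and the $\be_x$ are orthonormal vectors in new coordinates.

A constraint has $r\le3$ nonconstant literals. Their variables are distinct, since $2s_j>\eta$. Passing to the points $\bw_x$ changes the moment required of each set $T$ of one or two of these variables by some $\Delta_T$ with $|\Delta_T|\le2\eta$. The new coordinates then multiply it by $1-\theta$. So the function
\[
\mu'(\ba)=(1-\theta)\Bigl(\mu(\ba)+2^{-r}\sum_T\Delta_T\prod_{i\in T}a_i\Bigr)+\theta2^{-r}
\]
on $\{-1,1\}^r$ has total mass $1$ and the required moments. There are at most six sets $T$, so $\mu'\ge(1-\theta)\mu$ pointwise. Thus $\mu'$ is a local distribution of value at least $(1-\eps/2)^2\ge1-\eps$.
\end{proof}

\subsection{Soundness Analysis}

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:gap}]
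Fix an assignment. Let $a_j$ be the measure of $S_j=\{\bw:x_j(\bw)=+1\}$, and let $\nu_j$ be the probability that $C_j(\bw,\bu)$ fails to hold weakly. We claim that
\begin{equation}\label{eq:rec}
a_{j-1}\le2\nu_j+8a_j^2\qquad\text{for all }j\in[L+1].
\end{equation}
Choose a uniform orthonormal basis $(\bw,\bu,\bu^\perp)$ and an independent uniform $\tau\in[-1,1]$. Put $\bu'=\tau\bu+\sqrt{1-\tau^2}\,\bu^\perp$. Each of $(\bw,\bu)$ and $(\bw,\bu')$ is a uniform orthonormal pair. Suppose $\bw\in S_{j-1}$ and both $C_j(\bw,\bu)$ and $C_j(\bw,\bu')$ hold weakly. Their third literal is false, so one of the four pairs
\[
(c_j\bw\pm s_j\bu,\ c_j\bw\pm s_j\bu')
\]
lies in $S_j\times S_j$. Each pair has an $O(3)$-invariant law. Its inner product is $c_j^2\pm s_j^2\tau$, which is uniform on an interval of length $2s_j^2\ge1$. By Proposition~\ref{prop:arch}, it lies in $S_j\times S_j$ with probability at most $2a_j^2$. A union bound gives~\eqref{eq:rec}.

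Suppose that $\nu_j\le1/64$ for all $j$. By~\eqref{eq:rec}, $a_j\le1/16$ implies $a_{j-1}\le1/32+1/32=1/16$. This is impossible, because $a_{L+1}=0$ and $a_0=1$. So some $\nu_j$ exceeds $1/64$, and that level has weight $1/(L+1)$.
\end{proof}

\section{A Short Analysis for MAJ}\label{sec:MAJ}

\begin{theorem}\label{thm:MAJ}
If a Boolean template $\Gamma$ has Majority polymorphisms of infinitely many arities, then $\PCSP(\Gamma)$ is $f$-robust for $f(\eps)=9k2^k\sqrt\eps$.
\end{theorem}

\subsection{The CMM Algorithm}

The algorithm of~\cite{CMM} has three steps.
\begin{itemize}
\item Compute an SDP solution of value at least $1-2\eps$.
\item Sample $\bz\sim\cN(\bv_0/\sqrt\eps,I)$.
\item Set $x$ to $+1$ if $\ang{\bv_x}{\bz}\ge0$, and to $-1$ otherwise.
\end{itemize}
The following lemma replaces the case analysis in~\cite[Section~4.2]{BCGPZ}.

\begin{lemma}\label{lem:tilt}
Let $\gamma\ge0$, and suppose $\bu=\by_1+\dots+\by_r$ satisfies $\|\bu\|^2\le\ang{\bu}{\bv_0}+2\gamma$. Then, for every $j$ with $\by_j\ne\mathbf 0$,
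\[
\Pr\bigl[\ang{\by_i}{\bz}\le0\text{ for all }i\bigr]\le\frac{3(\eps+\gamma)}{\sqrt\eps\,\|\by_j\|}.
\]
\end{lemma}
\begin{proof}
Let $\lambda=\frac{\sqrt\eps}{2(\eps+\gamma)}$ and $\phi(s)=e^{\lambda s}\one[s\le0]$. The event implies $\ang{\bu}{\bz}\le\ang{\by_j}{\bz}\le0$. By~\eqref{eq:shift}, its probability is therefore at most
\[
\E\bigl[e^{-\lambda\ang{\bu}{\bz}}\phi(\ang{\by_j}{\bz})\bigr]
=\exp\Bigl(\frac{\lambda^2}2\|\bu\|^2-\frac\lambda{\sqrt\eps}\ang{\bu}{\bv_0}\Bigr)\cdot\E\bigl[\phi(\ang{\by_j}{\bz-\lambda\bu})\bigr].
\]
Since $\lambda/2\le1/\sqrt\eps$, the exponent is at most $\frac\lambda{\sqrt\eps}(\|\bu\|^2-\ang{\bu}{\bv_0})\le2\gamma\lambda/\sqrt\eps\le1$. The Gaussian $\ang{\by_j}{\bz-\lambda\bu}$ has density at most $1/(\sqrt{2\pi}\|\by_j\|)$, and $\int\phi=1/\lambda$. So the probability is at most $e/(\sqrt{2\pi}\lambda\|\by_j\|)$. The lemma follows because $2e/\sqrt{2\pi}<3$.
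\end{proof}

\subsection{Proof of Theorem~\ref{thm:MAJ}}

Fix a constraint $(x_1,\dots,x_r)$ of value $1-\gamma$ and a tuple $\bb\notin Q$. Proposition~\ref{prop:minimax} gives a probability vector $(\omega_i)$ such that $\ell(\ba)=-\sum_i\omega_ib_ia_i$ is nonnegative on $P$. Clearly $|\ell|\le1$. By Proposition~\ref{prop:moment}, the vectors $\by_i=-\omega_ib_i\bv_{x_i}$ satisfy the hypothesis of Lemma~\ref{lem:tilt}. Moreover, $\|\by_j\|=\omega_j\ge1/k$ for some $j$.

If the constraint is rounded to $\bb$, then $\ang{\by_i}{\bz}\le0$ for all $i$. This has probability at most $3k(\eps+\gamma)/\sqrt\eps$. There are at most $2^k$ tuples $\bb$, and the weighted average of $\gamma$ is at most $2\eps$. Hence the expected weak cost is at most $9k2^k\sqrt\eps$. \qed

\section{Rounding Separable PCSPs without the Logarithm}\label{sec:sep}

In this section $A=B$. We write $W_i$ for the $i$-th row of a matrix $W$, and $\be_a$ for the standard basis vectors of $\R^A$.

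\begin{definition}[\cite{BCGPZ}]\label{def:sep}
For $\alpha>0$, a function $\rho:\R^A\to A$ is \emph{$\alpha$-conservative} if $q_{\rho(\bq)}\ge\alpha\sum_aq_a$ for all $\bq\in\R^A$. A template is \emph{$\rho$-separable} if each of its pairs $(P,Q)$ and each $\bb\in A^r\setminus Q$ admit a matrix $W\in\R^{r\times A}$ such that
\begin{enumerate}
\item $\sum_i\|W_i\|_1=1$;
\item every row of $W$ sums to zero;
\item $\sum_iW_{i,a_i}\ge0$ for all $\ba\in P$;
\item $\sum_i\ang{W_i}{\bq_i}\le0$ whenever $\rho(\bq_i)=b_i$ for all $i$.
\end{enumerate}
\end{definition}

As in~\cite{BCGPZ}, we run the CMM algorithm, but in its last step we assign to $x$ the label $\rho\bigl((\ang{\bv_{x,a}}{\bz})_{a\in A}\bigr)$.

\begin{theorem}\label{thm:sep}
If $\Gamma$ is $\rho$-separable and $\rho$ is $\alpha$-conservative, this algorithm has loss at most $51k|A|^k\alpha^{-2}\sqrt\eps$.
\end{theorem}
\begin{proof}
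Fix a constraint $(x_1,\dots,x_r)$ of value $1-\gamma$, a tuple $\bb\notin Q$, and its matrix $W$. Conservativity forces $\rho(\tau\be_a)=a$ for all $\tau>0$, and also $\alpha\le1$. Apply condition~4 with $\bq_{i'}=\tau\be_{b_{i'}}$ for $i'\ne i$, and let $\tau\to0$. This shows that, for every $i$,
\begin{equation}\label{eq:row}
\rho(\bq)=b_i\quad\Longrightarrow\quad\ang{W_i}{\bq}\le0.
\end{equation}
Put $\by_i=\sum_aW_{i,a}\bv_{x_i,a}$. By~\eqref{eq:row}, if the constraint is rounded to $\bb$, then $\ang{\by_i}{\bz}\le0$ for all $i$. By conditions~1 and~3 and Proposition~\ref{prop:moment}, Lemma~\ref{lem:tilt} applies to these vectors.

Choose $j$ with $\|W_j\|_1\ge1/k$, and let $\bc$ be the indicator vector of the positive entries of $W_j$. Conservativity forces $\rho(\be_{b_j}+\frac\alpha2\bc)=b_j$. By~\eqref{eq:row} and condition~2, we get $W_{j,b_j}+\frac\alpha4\|W_j\|_1\le0$, so $|W_{j,b_j}|\ge\alpha/(4k)$. Let $p=\|\bv_{x_j,b_j}\|^2=\ang{\bv_{x_j,b_j}}{\bv_0}$.

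If $p\ge\alpha/2$, orthogonality gives $\|\by_j\|\ge\frac\alpha{4k}\sqrt{\alpha/2}$. By Lemma~\ref{lem:tilt}, the outcome $\bb$ has probability at most $17k\alpha^{-3/2}(\eps+\gamma)/\sqrt\eps$.

If $p<\alpha/2$, the label $b_j$ is itself unlikely. By conservativity, $x_j$ receives it only if $\ang{\bv_{x_j,b_j}-\alpha\bv_0}{\bz}\ge0$. This variable has mean at most $-\alpha/(2\sqrt\eps)$ and variance $p(1-\alpha)^2+(1-p)\alpha^2\le1$. By Chebyshev's inequality, it is nonnegative with probability at most $4\eps/\alpha^2$.

In both cases the probability is at most $17k\alpha^{-2}(\eps+\gamma)/\sqrt\eps$. Now sum over $\bb$ and average over the constraints, as before.
\end{proof}

\begin{corollary}
If $\Gamma$ has Plurality polymorphisms of infinitely many arities, then $\PCSP(\Gamma)$ is robust with loss $O(\sqrt\eps)$.
\end{corollary}
\begin{proof}
Let $\rho$ select a largest coordinate. This function is $1/|A|$-conservative. With $\omega$ from Proposition~\ref{prop:minimax}, the rows $W_i=\frac12\sum_{a\ne b_i}\omega_{i,a}(\be_a-\be_{b_i})$ satisfy all four conditions of Definition~\ref{def:sep}.
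\end{proof}

\section{Equality Preserves Robustness Unconditionally}\label{sec:EQ}

\begin{theorem}\label{thm:EQ}
Let $\alpha,\beta\in(0,1)$, and suppose $\PCSP(\Gamma)$ is $(\alpha,\beta)$-robust. For every integer $t\ge1$, $\PCSP(\Gamma\cup\{\EQ\})$ is
\[
\Bigl(\frac\alpha t,\ \ (2|B|)^k\beta+2|B|^{3/2}\sqrt{k/t}\Bigr)\text{-robust}.
\]
The reduction is deterministic, calls the given algorithm once, and takes time polynomial in $t$ and the instance size.
\end{theorem}

Taking $t=\lceil\beta^{-2}\rceil$ gives $(\alpha\beta^2/2,O(\beta))$-robustness. This implies Theorem~6.1 of~\cite{BCGPZ}, which gives $(\Omega(\alpha^2\beta^4),O(\beta))$-robustness under UGC.

\subsection{Smoothing the Instance}

Let $\cX$ be an instance of $\PCSP(\Gamma\cup\{\EQ\})$. Discard all equalities of the form $x=x$. For $x\ne y$, let $w_{xy}$ be the total weight of the equalities between $x$ and $y$. Let $d(x)$ be the total weight of the occurrences of $x$ in constraints of either kind, counted with multiplicity. We may assume that $d(x)>0$ for all $x$. Note that $\sum_xd(x)\le k$.

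Define a lazy random walk on the variables by
\[
K(x,y)=\frac{w_{xy}}{2d(x)}\quad(y\ne x),\qquad K(x,x)=1-\sum_{y\ne x}K(x,y)\ge\frac12.
\]
Since $d(x)K(x,y)$ is symmetric, the measure $d$ is stationary, and $K$ is self-adjoint for $\ang{\varphi}{\psi}_d=\sum_xd(x)\varphi(x)\psi(x)$. The eigenvalues of $K$ lie in $[0,1]$, because $2K-I$ is stochastic. Expanding the squares gives
\begin{equation}\label{eq:dirichlet}
\sum_{\{x,y\}}w_{xy}(\varphi(x)-\varphi(y))^2=2\ang{\varphi}{(I-K)\varphi}_d.
\end{equation}

We now define an instance $\cX_t$ of $\PCSP(\Gamma)$ on the same variables. Delete the equalities. Replace each remaining constraint $C$ on $(x_1,\dots,x_r)$ by one copy on every tuple $(y_1,\dots,y_r)\in V^r$, with the same relations and with weight
\[
w_C\prod_{i=1}^rK^t(x_i,y_i).
\]
In other words, the arguments of $C$ take independent walks of length $t$.

\begin{lemma}\label{lem:walk}
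If $g:V\to A$ has strong cost $\eps$ in $\cX$, then it has strong cost at most $t\eps$ in $\cX_t$.
\end{lemma}
\begin{proof}
Write $\eps=\eps_1+\eps_2$, where $\eps_2$ is the weight of the violated equalities. A copy of $C$ is violated only if $C$ is violated or $g$ changes value during one of the walks. The walks that start at $x$ have total weight at most $d(x)$. By stationarity, the same bound holds for the walks that are at $x$ at any later time. So the walks on which $g$ changes at a given step have total weight at most
\[
\sum_{x,y}d(x)K(x,y)\one[g(x)\ne g(y)]=\eps_2.
\]
The strong cost in $\cX_t$ is therefore at most $\eps_1+t\eps_2\le t\eps$.
\end{proof}

Given $h:V\to B$, let $\varphi_b$ be the indicator function of $h^{-1}(b)$, and let $q_b=K^t\varphi_b$. Thus $q_b(x)$ is the probability that a walk of length $t$ from $x$ ends at a variable labeled $b$.

\begin{lemma}\label{lem:smooth}
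For every $h:V\to B$, we have $\sum_{\{x,y\}}w_{xy}\sum_b|q_b(x)-q_b(y)|\le\sqrt{|B|k/t}$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,1]$ we have $2t\lambda^{2t}(1-\lambda)\le(1-\lambda)\sum_{s=0}^{2t-1}\lambda^s\le1$. Apply this to the eigenvalues of $K$. By~\eqref{eq:dirichlet},
\[
\sum_{\{x,y\}}w_{xy}\sum_b(q_b(x)-q_b(y))^2
=2\sum_b\ang{\varphi_b}{K^{2t}(I-K)\varphi_b}_d
\le\frac1t\sum_b\ang{\varphi_b}{\varphi_b}_d\le\frac kt.
\]
Since $\sum_{\{x,y\}}w_{xy}\le1$, the lemma follows from Cauchy--Schwarz.
\end{proof}

\subsection{Correlated Rounding and Proof of Theorem~\ref{thm:EQ}}

Suppose $\cX$ has an assignment of strong cost at most $\alpha/t$. By Lemma~\ref{lem:walk}, running the given algorithm on $\cX_t$ produces an assignment $h$ of weak cost at most $\beta$ in $\cX_t$. Fix an order on $B$. For $\theta\in[\frac1{2|B|},\frac1{|B|}]$, define
\[
h_\theta(x)=\text{the first }b\in B\text{ with }q_b(x)\ge\theta.
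\]
Such a label exists because $\sum_bq_b(x)=1$. We bound the weak cost of $h_\theta$ in $\cX$.

First consider a $\Gamma$-constraint $C$ on $(x_1,\dots,x_r)$ that $h_\theta$ maps to a tuple $\bb\notin Q$. The copies of $C$ that $h$ maps to $\bb$ have total weight
\[
w_C\prod_{i=1}^rq_{b_i}(x_i)\ge w_C(2|B|)^{-k},
\]
and $h$ violates all of them. Summing over $C$ shows that, for every $\theta$, the $\Gamma$-constraints violated by $h_\theta$ have weight at most $(2|B|)^k\beta$.

Next consider the equalities. If $h_\theta(x)\ne h_\theta(y)$, then $\theta$ lies between $q_b(x)$ and $q_b(y)$ for some $b$. For a uniform $\theta$, this has probability at most $2|B|\sum_b|q_b(x)-q_b(y)|$. By Lemma~\ref{lem:smooth}, for some $\theta$ the violated equalities have weight at most $2|B|^{3/2}\sqrt{k/t}$.

There are at most $|V||B|+1$ distinct maps $h_\theta$, so we try them all and output the best. If the given algorithm is randomized, the bound holds in expectation, since it is affine in the weak cost of $h$. \qed

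\subsection{Gadget Reductions}

\begin{corollary}\label{cor:gadget}
Suppose $\PCSP(\Gamma)$ is $f$-robust and there is a minion homomorphism $\xi:\Pol(\Gamma)\to\Pol(\Gamma')$. For every fixed $0<\kappa\le1/3$, $\PCSP(\Gamma')$ is robust with loss $O(f(\eps^\kappa))$. In particular, this holds for $\Gamma'=\Gamma\cup\{\EQ\}$, which has the same polymorphisms as $\Gamma$.
\end{corollary}
\begin{proof}
Suppose first that $\Gamma$ has a constant unary polymorphism. Its two binary minors coincide, so its image under $\xi$ is constant too. A constant assignment then weakly satisfies every instance of $\PCSP(\Gamma')$.

Otherwise, $f(\alpha)\ge\alpha/|\Gamma|$ for all $\alpha\in(0,1)$. To see this, impose every pair of $\Gamma$ on a tuple $(x,\dots,x)$, each with the same weight $w\le\alpha/|\Gamma|$. The strong cost is at most $\alpha$, and every assignment has weak cost at least $w$.

Apply Theorem~\ref{thm:EQ} with $\alpha=\eps^\kappa$ and $t=\lfloor\alpha^{-2}\rfloor$. Since $\alpha/t\ge\alpha^3\ge\eps$, the problem $\PCSP(\Gamma\cup\{\EQ\})$ has loss $O(f(\alpha)+\alpha)=O(f(\eps^\kappa))$.

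It remains to track costs through the standard reduction of~\cite{BBKO}. Let $A'$ be the strong domain of $\Gamma'$, and take an instance of $\PCSP(\Gamma')$. For each variable $x$, create a table $F_x$ of variables indexed by $A^{A'}$. For each constraint $C$ on $(x_1,\dots,x_r)$ with relations $(P',Q')$, create a table $F_C$ indexed by $A^{P'}$. Let $\pi_i:P'\to A'$ be the $i$-th projection. The gadget for $C$ consists of the $\Gamma$-constraints~\eqref{eq:pol} on $F_C$ and the equalities expressing $F_{x_i}=F_C^{\pi_i}$ for $i\in[r]$. Each gadget has at most $M=O(1)$ constraints, and we give each of them weight $w_C/M$.

Given $g:V\to A'$, set $F_x(\sigma)=\sigma(g(x))$. If $g$ strongly satisfies $C$, then $F_C(\tau)=\tau(g(x_1),\dots,g(x_r))$ strongly satisfies its whole gadget. So the optimal strong cost does not increase.

Conversely, given $B$-valued tables, label $x$ by $\xi(F_x)(\mathrm{id}_{A'})$ if $F_x$ is a polymorphism, and arbitrarily otherwise. Suppose the gadget for $C$ is weakly satisfied. Then $F_C$ and its minors $F_{x_i}$ are polymorphisms, and $x_i$ receives the label $\xi(F_C)(\pi_i)$. Since $(\pi_1(\bp),\dots,\pi_r(\bp))=\bp$ for all $\bp\in P'$, these labels form a tuple of $Q'$. So decoding multiplies the weak cost by at most $M$.
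\end{proof}

\section{Conclusion}\label{sec:concl}

The three results of~\cite{BCGPZ} follow from a coupling on the sphere, a Gaussian shift, and a random walk. Our arguments leave two quantitative questions open.
\begin{itemize}
\item Barto and Kozik~\cite{BK} asked whether adding equality changes the loss by only a constant factor. Theorem~\ref{thm:EQ} does not settle this. Our exponent $1/3$ comes from balancing the factor $t$ in Lemma~\ref{lem:walk} against the factor $t^{-1/2}$ in Lemma~\ref{lem:smooth}. Can another way of smoothing the instance do better?
\item For AT, a factor of $\log\log(1/\eps)$ still separates Theorem~\ref{thm:gap} from the algorithm of~\cite{BGS}. Which bound is the right one?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31(4), 1960.

\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.

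\bibitem{BK} L.~Barto and M.~Kozik. Robustly solvable constraint satisfaction problems. \emph{SIAM J. Comput.} 45(4), 2016.

\bibitem{BEM} N.~Benedetto Proen\c{c}a, K.~I. Encz, and M.~Mastrolilli. Robust approximation and the arity barrier at width two. arXiv:2609.37417, 2026.

\bibitem{BCGPZ} J.~Brakensiek, L.~Ciardo, V.~Guruswami, A.~Potechin, and S.~\v{Z}ivn\'y. New algorithms and hardness results for robust satisfiability of (promise) CSPs. \emph{SODA}, 2026. Numbering follows the full version, arXiv:2602.10368.

\bibitem{BGS} J.~Brakensiek, V.~Guruswami, and S.~Sandeep. SDPs and robust satisfiability of promise CSP. \emph{Discrete Analysis} 2025:14.

\bibitem{BCR} J.~Brown-Cohen and P.~Raghavendra. Correlation decay and tractability of CSPs. \emph{ICALP}, 2016.

\bibitem{CMM} M.~Charikar, K.~Makarychev, and Y.~Makarychev. Near-optimal algorithms for maximum constraint satisfaction problems. \emph{ACM Trans. Algorithms} 5(3), 2009.

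\bibitem{DK} V.~Dalmau and A.~Krokhin. Robust satisfiability for CSPs: hardness and algorithmic results. \emph{ACM Trans. Comput. Theory} 5(4), 2013.

\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.

\bibitem{FS} U.~Feige and G.~Schechtman. On the optimality of the random hyperplane rounding technique for MAX CUT. \emph{Random Structures Algorithms} 20(3), 2002.

\bibitem{GL} V.~Guruswami and S.~Li. Multivariate reverse hypercontractivity on the sphere and robust hardness of promise CSPs. arXiv:2612.25490, 2026.

\bibitem{GZ} V.~Guruswami and Y.~Zhou. Tight bounds on the approximability of almost-satisfiable Horn SAT and exact hitting set. \emph{Theory of Computing} 8, 2012.

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC}, 2002.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49(5), 2002.

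\bibitem{Ledoux} M.~Ledoux. A simple analytic proof of an inequality by P.~Buser. \emph{Proc. Amer. Math. Soc.} 121(3), 1994.

\bibitem{UGT} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Rag} P.~Raghavendra. Optimal algorithms and inapproximability results for every CSP? \emph{STOC}, 2008.

\bibitem{RS} P.~Raghavendra and D.~Steurer. How to round any CSP. \emph{FOCS}, 2009.

\bibitem{ST} D.~Spielman and S.-H. Teng. A local clustering algorithm for massive graphs and its application to nearly linear time graph partitioning. \emph{SIAM J. Comput.} 42(1), 2013.

\bibitem{Zwick} U.~Zwick. Finding almost-satisfying assignments. \emph{STOC}, 1998.

\end{thebibliography}

\end{document}
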